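# The uniformization problem for the binary tree is undecidable

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Some monadic second-order relations on the full binary tree have a definable uniformization and some do not. We prove that no algorithm tells the two kinds apart: the set of uniformizable formulas is $\Sigma^0_1$-complete. This holds already for total $G_\delta$ relations defined in weak monadic logic, and whether or not parameters are allowed. The problem is undecidable in every countable tree that embeds the binary tree.

## 0. Introduction

Let $M$ be a structure and $\varphi(X,Y)$ a monadic second-order formula, where $X$ and $Y$ are tuples of set variables. A monadic formula $\varphi^*$ *uniformizes* $\varphi$ in $M$ if
$$M\models(\forall X,Y)[\varphi^*\Rightarrow\varphi]\quad\text{and}\quad M\models(\forall X)[(\exists Y)\varphi\Rightarrow(\exists!Y)\varphi^*].$$
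We call $\varphi$ *total* if $M\models(\forall X)(\exists Y)\varphi$. A formula is *weak* if its set quantifiers range over finite sets.

Rabin [Ra1] proved that the full binary tree ${}^{\omega>}2$ has a decidable monadic theory, and asked whether all formulas can be uniformized in it. Gurevich and Shelah [GuSh] showed that they cannot, because there is no definable choice function. What remains of Rabin's problem is to determine *which* formulas can be uniformized. We show that there is no effective criterion.

**Theorem.** *From a Turing machine $H$ one can compute a formula $\varphi_H(X,Y)$, total in ${}^{\omega>}2$, with the following properties. If $H$ halts, then $\varphi_H$ is uniformizable. If $H$ does not halt, then $\varphi_H$ is not uniformizable, even with parameters. Hence uniformizability in ${}^{\omega>}2$ is $\Sigma^0_1$-complete.*

*Moreover, $\varphi_H$ is weak, it defines a $G_\delta$ relation, and if $H$ halts it has a weak uniformizer.*

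**Conclusion.**

*a) No computable function of a uniformizable formula bounds the quantifier depth needed to uniformize it.*

*b) There is no recursively enumerable list of counter-examples to uniformization such that every counter-example has a member of the list definably reducible to it (see 5.3).*

*c) In every countable tree that embeds ${}^{\omega>}2$, uniformizability is undecidable, both with and without parameters.*

Our starting point is the work of Lifsches and Shelah, who classified the trees that have a definable choice function [LiSh1] and those in which every formula is uniformizable [LiSh2]. For individual formulas in the binary tree, Rabinovich [Rb2] proved that relations with finite sections are uniformizable. Bilkowski and Skrzypczak [BiSk] connected choice on thin trees with decision problems for unambiguous automata. The decision problem for uniformization is stated for ordinals in [Rb1]. As far as we know, it was open for the binary tree. The nearest undecidability result known to us, [KNPS], concerns an extension of monadic logic by quantifiers that assert the existence of automata.

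Two ideas in the proof come from elsewhere. The sequence of trees in Step 3 of Lemma 3.5, with its pigeonhole argument, is adapted from Carayol and Löding's proof of the Gurevich–Shelah theorem ([CaLo], see also [CLNW]). The passage from a compression theorem to undecidability in §5 is the method of [DRS] for tilings and of [JNVWY] for nonlocal games; see [Ma] for a general account. What is new is that monadic uniformization admits such a compression.

Tools are collected in §§1 and 2. There a relation is specified by an automaton for its complement, so a uniformizing function has to defeat *all* runs of the automaton. The main step, in §3, removes this universal quantifier. A run can be hidden in the input so that a definable function does not see it, while a fixed inductive definition recovers it. Only a local condition remains, and in §4 we check it with a much smaller automaton. In §5 we apply this construction to its own description, and §6 treats other trees.

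## 1. Composition theorems

**Notation 1.1.**

1. The nodes of ${}^{\omega>}2$ are the finite binary words, and $\varepsilon$ is the root. The language contains the two successor relations, the reflexive prefix order $\triangleleft$, and a predicate for the root.
2. A *labelling* is a map from the nodes to a finite alphabet. In formulas it is represented by a tuple of sets. The space of labellings carries the product topology, and is compact.
3. $X/u$ is the labelling $w\mapsto X(uw)$. The result of replacing $X/u$ by $t$ is $X[u:=t]$.
4. A function $f$ from labellings to labellings is *[weakly] definable* if for each letter $\gamma$ some [weak] formula $\theta_\gamma(x,X)$ expresses $f(X)(x)=\gamma$. Thus a total $\varphi$ is uniformizable if and only if some definable $f$ satisfies $\varphi(X,f(X))$ for all $X$.
5. $Th^n(M)$ is the set of monadic sentences of quantifier depth $\le n$ that hold in $M$. For a fixed $n$ and a fixed finite relational language there are finitely many such theories.

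**Definition 1.2.** Let $I$ be a structure in a finite relational language. Let $\langle M_i:i\in I\rangle$ be disjoint structures in another finite relational language. The *sum* $\sum_{i\in I}M_i$ is their disjoint union, expanded by the relation "in the same summand" and by the relations of $I$, applied to the indices of the elements.

**Theorem 1.3 (composition theorem for sums).** *For every monadic sentence $\chi$ in the language of sums there are $n$ and a monadic formula $\chi'$ such that*
$$\sum_{i\in I}M_i\models\chi\iff I\models\chi'(\bar Q),$$
*where $\bar Q$ lists the sets $Q_t=\{i:Th^n(M_i)=t\}$.*

**Proof.** This is due to Shelah ([Sh], Theorem 2.4; see also [BCL]). One writes formulas with set variables only and argues by induction. To translate $\exists Z$, guess the theory $Th^n(M_i,Z\cap M_i)$ for each $i$. Which guesses can be realized is determined by $Th^{n+1}(M_i)$. ♡

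**Definition 1.4.** A *residual* of $f$ is a function of the form
$$f_{X,u}\colon t\mapsto f(X[u:=t])/u .$$

**Fact 1.5.** *Let $f$ be definable.*

*(A) There is an equivalence relation $\equiv$ on the arguments of $f$, with finitely many classes, that has the following property. Suppose $E$ is an antichain, and $X'$ results from $X$ by replacing each $X/e$, $e\in E$, by an equivalent labelling. Then $X'\equiv X$, and $f(X')$ agrees with $f(X)$ at all nodes that extend no member of $E$.*

*(B) $f$ has finitely many residuals.*

**Proof.** Let $n$ bound the depth of the formulas defining $f$. We use the monadic Ehrenfeucht–Fraïssé game of length $n$.

(A) Let $\equiv$ be equality of $Th^n$. The second player follows a winning strategy in each replaced subtree and copies all moves elsewhere. This wins, also when a node outside the replaced subtrees is distinguished.

(B) Delete from $X$ the proper extensions of $u$, and mark $u$. The $n$-theory of this structure determines $f_{X,u}$. Indeed, the second player combines a winning strategy for two such structures with copying inside $t$. ♡

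**Theorem 1.6 (Rabin [Ra1], [Ra2]).** *The monadic theory of ${}^{\omega>}2$ is decidable. Every definable set of labellings is recognized by a Rabin tree automaton. Every satisfiable formula is satisfied by definable sets.*

**Conclusion 1.7.** *In ${}^{\omega>}2$, the uniformizable formulas form a recursively enumerable set. A formula that is uniformizable with parameters is uniformizable without them.*

**Proof.** The statement "$\varphi^*(X,Y,\bar P)$ uniformizes $\varphi$" is a monadic formula in $\bar P$. Apply 1.6. ♡

## 2. Automata and solutions

Let $\Gamma=\{0,\dots,r-1\}$ with $r\ge2$, and let $\Sigma=\{0,1\}\times\Gamma$. The value of $r$ will be fixed in 4.1. An *input* is a $\{0,1\}$-labelling and an *output* is a $\Gamma$-labelling. An input and an output together form a $\Sigma$-labelling $\tau=(X,Y)$.

**Definition 2.1.**

1. An *automaton* $\mathcal A$ consists of a finite set $Q$ of states, sets of initial and of final states, and a set of transitions $\Delta\subseteq Q\times\Sigma\times Q\times Q$.
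2. A *run* on $\tau$ is a $Q$-labelling $\rho$ with $(\rho(w),\tau(w),\rho(w0),\rho(w1))\in\Delta$ for every node $w$. It is *accepting* if $\rho(\varepsilon)$ is initial and every branch contains a node whose state is final. $\mathcal A$ *rejects* $\tau$ if it has no accepting run on $\tau$.
3. A *[weak] solution* of $\mathcal A$ is a [weakly] definable function $f$ from inputs to outputs such that $\mathcal A$ **rejects** $(X,f(X))$ for every input $X$.
4. For $n\ge2$, an *$n$-bit automaton* has $Q=\{0,1\}^n$. A state $q=q(0)\dots q(n-1)$ is initial when $q(0)=1$, and final when $q(1)=1$.

**Fact 2.2.** *From $\mathcal A$ one can compute a weak formula $\varphi_{\mathcal A}(X,Y)$ saying that $Y$ is an output and $\mathcal A$ rejects $(X,Y)$. It defines a $G_\delta$ relation. The automaton has a solution if and only if $\varphi_{\mathcal A}$ is total and uniformizable.*

**Proof.** By König's lemma, $\tau$ is accepted if and only if there is a nonempty finite prefix-closed set $D$ with the following property. Every finite prefix-closed $D'\supseteq D$ can be labelled by states so that:

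- the state of the root is initial;
- $\Delta$ is obeyed at each node whose two successors are in $D'$;
- each node outside $D$ has a prefix in $D$ whose state is final.

This is a weak formula, and for fixed $D$ it defines a closed set. The last assertion is 1.1(4). ♡

**Fact 2.3.** *Let $\chi(\tau,D)$ be a monadic formula such that $\{\tau:\chi(\tau,D)\}$ is closed for each finite $D$. Then some automaton accepts exactly those $\tau$ that satisfy $\chi(\tau,D)$ for some finite $D$.*

**Proof.** Replacing $\chi$ by $(\exists D_0\subseteq D)\chi(\tau,D_0)$, we may consider only prefix-closed $D$. Take a Rabin automaton for "$D$ is finite and prefix-closed, and $\chi(\tau,D)$". Delete the states from which it accepts nothing. Our automaton guesses $D$ and a run of the Rabin automaton from an initial state, ignoring its acceptance condition. A state is final if it guesses that the current node is outside $D$. Clearly every required $\tau$ is accepted.

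Conversely, consider an accepting run on $\tau$, with guess $D$. For each $l$, the restriction of $(\tau,D)$ to the nodes of length $<l$ extends to a pair $(\tau_l,D_l)$ accepted by the Rabin automaton. Hence $D$ is prefix-closed. Every branch leaves $D$, so $D$ is finite, and therefore $D_l=D$ for large $l$. As $\tau_l\to\tau$, we get $\chi(\tau,D)$. ♡

## 3. Hidden runs

Throughout this section $\mathcal A$ is an $n$-bit automaton with transitions $\Delta$. We divide the binary tree into zones, each of which carries one instance of the problem given by $\mathcal A$.

**Definition 3.1.**

(1) Every node has one of four *sorts*. The root is a hub, and the other sorts are given by the following table.

| sort of $x$ | sort of $x0$ | sort of $x1$ |
|---|---|---|
| hub | hub | vertex |
| vertex | fork | cell |
| fork | vertex | vertex |
| cell | cell | hub |

The sorts are weakly definable. If $u$ is a hub, then $ux$ has the same sort as $x$.

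(2) For a hub $h$ and a word $w=d_1\dots d_l$, put
$$h[w]=h\,1\,0d_1\,0d_2\cdots0d_l .$$
Every vertex is $h[w]$ for a unique pair $(h,w)$. The *zone* of $h$ is the set of all vertices $h[w]$. It is a copy of the binary tree, in which the successors of $v$ are $v00$ and $v01$. For a labelling $X$ put $X^h(w)=X(h[w])$.

(3) The *fork* of a vertex $v$ is $v0$. Its *cells* are the nodes $v10^i$, and its *exits* are the hubs $v10^i1$, for $i<\omega$. We name the exits
$$a(v,\gamma)=v10^{\gamma}1\quad(\gamma\in\Gamma),\qquad b(v,i,d)=v10^{r+2i+d}1\quad(i<\omega,\ d<2).$$
The exits of a zone are the exits of its vertices.

One should read $a(v,\gamma)$ as the prediction "the output at $v$ is $\gamma$", and $b(v,i,d)$ as "bit $i$ of the state at $v$ is $d$".

**Definition 3.2.** Let $X$ be an input, $Y$ an output and $Z$ a set of hubs.

(1) $Z$ *opens* a zone if the zone has a vertex $v$ such that

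- $a(v,\gamma)\in Z$ for some $\gamma\ne Y(v)$, or
- $b(v,i,0)\in Z$ and $b(v,i,1)\in Z$ for some $i$.

This property is monotone in $Z$, and it depends only on the exits of the zone that lie in $Z$.

(2) $Z$ is *saturated* if it obeys two rules at every hub $h$:

- if $X(h)=1$, then $h\in Z$;
- if $h0\in Z$ and $Z$ opens the zone of $h$, then $h\in Z$.

(3) $W(X,Y)$ is the least saturated set. It depends on $Y$ only through the values at vertices.

**Definition 3.3.** Let $Z_Y$ be the set of hubs $h$ with $Y(h)=1$. For a vertex $v$ define $q_v\in\{0,1\}^n$ by
$$q_v(i)=1\iff b(v,i,1)\in Z_Y .$$
Call $v$ *flagged* if $Y(v0)=1$. We consider three conditions on $\tau=(X,Y)$.

**(C1)** $Z_Y=W(X,Y)$.

**(C2)** For every hub $h$, at least one of the following holds: $q_{h[\varepsilon]}(0)=0$; some vertex in the zone of $h$ is flagged; there is a branch $\pi$ with $q_{h[w]}(1)=0$ for all $w\in\pi$.

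**(C3)** If $v$ is flagged, then $(q_v,\tau(v),q_{v00},q_{v01})\notin\Delta$.

Conditions (C1) and (C2) depend neither on $\mathcal A$ nor on $n$. None of the three mentions the labels of cells. Together, (C2) and (C3) imply:

$(*)$ For no hub $h$ is $w\mapsto q_{h[w]}$ an accepting run of $\mathcal A$ on $(X^h,Y^h)$.

**Claim 3.4.** *If $\mathcal A$ has a [weak] solution, then there is a [weakly] definable $f$ such that $(X,f(X))$ satisfies (C1)–(C3) for every $X$.*

**Proof.** Let $g$ be the solution. Define $Y=f(X)$ in the following order.

- On vertices, put $Y^h=g(X^h)$ for each hub $h$.
- On hubs, let $Y$ be the characteristic function of $W(X,Y)$.
- On forks, put $Y(v0)=1$ if $(q_v,\tau(v),q_{v00},q_{v01})\notin\Delta$, and $Y(v0)=0$ otherwise.
- On cells, put $Y=0$.

Then (C1) and (C3) hold. So does (C2), because $\mathcal A$ has no accepting run on $(X^h,g(X^h))$.

The function $f$ is definable. If $g$ is weakly definable, only the second item needs comment. Each application of a rule in 3.2(2) has finitely many premises. So $h\in W(X,Y)$ if and only if there is a finite set $D$ of hubs such that $h$ belongs to every $Z\subseteq D$ that obeys the rules at the hubs of $D$. This is a weak formula. ♡

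Statement $(*)$ excludes just one run in each zone. The next lemma says that a *definable* function can guarantee this only if all runs can be excluded.

**Lemma 3.5.** *Suppose $f$ is definable and $(X,f(X))$ satisfies (C1)–(C3) for every $X$. Then $\mathcal A$ has a solution.*

**Proof.** Let $\equiv$ be as in 1.5(A). Let $N$ be the number of its classes, and choose a representative of each. By 1.5(B) we can list as $\langle(R_j,X_j):j<k\rangle$ all pairs consisting of a residual of $f$ and a representative.

*Step 1. Finitely many candidates for a solution.*

Let $E$ be the set of exits of the zones of the hubs $0^j$, $j<k$. It is an antichain, and no vertex of these zones extends a member of $E$. Given inputs $A$ and $\langle t_e:e\in E\rangle$, let $B(A,\langle t_e\rangle)$ be the input that has

- the label $A(w)$ at $0^j[w]$, for all $j<k$ and all $w$;
- the label $1$ at the hub $0^k$;
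- a copy of $t_e$ at each $e\in E$;
- the label $0$ at all remaining nodes.

We write $B(A,t)$ when every $t_e$ equals $t$. For $j<k$ define
$$g_j(A)(w)=R_j\big(B(A,X_j)\big)\big(0^j[w]\big).$$

We check that $g_j$ is definable. Write $R_j=f_{X,u}$. Then $g_j(A)(w)$ is the value of $f$ on the input $X[u:=B(A,X_j)]$ at the node $u0^j[w]$. Mark this node. For each $i<k$, mark also the vertices in the zone of $u0^i$, and their forks, by two new predicates.

Partition this marked tree into pieces $M_z$, $z\in{}^{\omega>}2$. For each of the $k$ vertices $v=u0^i[z]$, the piece $M_z$ contains $v$, its fork, and all extensions of $v1$. All nodes not yet assigned are added to $M_\varepsilon$.

The only successor edges between different pieces lead from the fork of the $i$-th zone in $M_z$ to the vertex of the $i$-th zone in $M_{zd}$, in direction $d$. So the marked tree is definable in the sum $\sum_zM_z$. The isomorphism type of $M_z$ depends only on $A(z)$, on whether $z=\varepsilon$, and on whether $z=w$. By 1.3, the statement $g_j(A)(w)=\gamma$ is monadic in $A$ and $w$.

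*Step 2. An input on which all candidates fail.*

Assume towards a contradiction that $\mathcal A$ has no solution. Suppose that for every $A$ there were a $j$ such that $\mathcal A$ rejects $(A,g_j(A))$. Using the least such $j$ would define a solution. So we can fix an input $A$ and, for every $j<k$, an accepting run $\rho_j$ on $(A,g_j(A))$.

Let $E^+\subseteq E$ consist of the exits
$$a\big(0^j[w],\,g_j(A)(w)\big)\quad\text{and}\quad b\big(0^j[w],\,i,\,\rho_j(w)(i)\big),$$
for all $j<k$, $i<n$ and $w$. Thus in the $j$-th zone, $E^+$ spells out $g_j(A)$ and $\rho_j$.

*Step 3. Hiding $E^+$.*

Define inputs $t_0,\dots,t_N$. Let $t_0$ be constantly $1$. For $l<N$ let $t_{l+1}=B(A,\langle t_e\rangle)$, where
$$t_e=t_l\ \text{ for }e\in E^+,\qquad t_e=t_N\ \text{ for }e\in E\setminus E^+ .$$
Exits have positive length, so these equations determine all labels by induction on the length of the node.

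There are $l<l'\le N$ with $t_l\equiv t_{l'}$. If $l'<N$, then $t_{l+1}\equiv t_{l'+1}$ by 1.5(A). Repeating this, we find
$$s<N\quad\text{with}\quad t_s\equiv t_N .$$

From now on $X=t_N$, $Y=f(X)$ and $W=W(X,Y)$. By (C1), $W=Z_Y$.

We assign *levels* to some hubs. The root has level $N$. If $u$ has level $l+1$, then $ue$ has level $l$ for $e\in E^+$, and level $N$ for $e\in E\setminus E^+$. Since $E$ is an antichain, no node gets two levels. If $u$ has level $l$, then $X/u=t_l$.

*Step 4. The root is in $W$.*

We show by induction on $l$ that all hubs of level $l$ are in $W$. A hub of level $0$ has input label $1$, so it is in $W$.

Let $u$ have level $l+1$. By the induction hypothesis, $uE^+\subseteq W$. Fix $j<k$, put $h=u0^j$, and suppose that $W$ does not open the zone of $h$.

Since $a(h[w],g_j(A)(w))\in W$ for every $w$, we have $Y^h=g_j(A)$. For $i<n$, the exit $b(h[w],i,\rho_j(w)(i))$ is in $W$, so the other exit of its pair is not. Hence $q_{h[w]}=\rho_j(w)$ for every $w$. Also $X^h=A$. This contradicts $(*)$.

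So $W$ opens the zone of $u0^j$ for every $j<k$. As $X(u0^k)=1$, saturation puts $u0^k,u0^{k-1},\dots,u$ into $W$, one after the other. This completes the induction.

*Step 5. The root is not in $W$.*

Let $u$ have level $s+1$. Choose $j=j(u)$ with $R_j=f_{X,u}$ and $X_j\equiv t_N$. For each $e\in E$, the labelling $X/ue$ is $t_s$ or $t_N$, and both are equivalent to $X_j$. By 1.5(A), the output on the zone of $u0^j$ does not change when $X$ is replaced by $X[u:=B(A,X_j)]$. Therefore
$$Y^{u0^{j(u)}}=g_{j(u)}(A).\tag{$**$}$$

Let $D$ consist of all hubs of level $>s$, together with the hubs $u0^i$ where $u$ has level $s+1$ and $i\le j(u)$. Let $Z$ be the set of hubs outside $D$. We claim that $Z$ is saturated.

We must check that neither rule forces a hub $h\in D$ into $Z$. The first rule does not, since $X(h)=0$. For the second rule there are three cases.

- $h$ has level $\ge s+2$. All exits of its zone have level $>s$, so none is in $Z$. Hence $Z$ does not open the zone.
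- $h=u0^i$, where $u$ has level $s+1$ and $i<j(u)$. Then $h0\notin Z$.
- $h=u0^{j(u)}$, where $u$ has level $s+1$. The exits of its zone outside $uE^+$ have level $N$, so they are not in $Z$. The set $uE^+$ contains at most one exit of each pair $b(v,i,0),b(v,i,1)$. By $(**)$, for $v$ in this zone it contains $a(v,\gamma)$ only when $\gamma=Y(v)$. Hence $Z$ does not open the zone.

So $Z$ is saturated, and $W\subseteq Z$. The root has level $N>s$, so it is in $D$ and not in $W$. This contradicts Step 4. ♡

## 4. Compression

In (C1)–(C3) the states of $\mathcal A$ are written in the output. An automaton that looks for a violation therefore need not store them. We make the output contain the computations that verify (C3) as well. The automaton then has to store only a few positions.

**Definition 4.1.**

(1) Fix a standard binary coding $\ulcorner G\urcorner$ of Turing machines, and a deterministic universal machine $U$ with input alphabet $\{0,1,\#\}$. On a word that begins with $\ulcorner G\urcorner\#$, the machine $U$ simulates $G$ on that entire word, with polynomial slowdown. It has a single tape with squares $0,1,\dots$, starts on square $0$, never leaves the tape, and keeps its configuration after halting.

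(2) A configuration of $U$ is written square by square. Each square shows a tape symbol, paired with the state if the head is there. From now on $\Gamma$ is the set of these symbols, identified with $\{0,\dots,r-1\}$. The next symbol on a square is a fixed function of the present symbols on that square and its two neighbours. We call this function the *local rule*. Fix also binary codes $\ulcorner c\urcorner$ of length $2r$ for the letters $c\in\Sigma$.

(3) For a word $p$ over $\{0,1,\#\}$ and $m\ge2$, let $\mathcal A(p,m)$ be the following $m^2$-bit automaton. The tuple $(q,c,q',q'')$ is a transition if and only if $U$ accepts
$$p\,\#\,\ulcorner c\urcorner\,q\,q'\,q''$$
within $2^m$ steps.

(4) This word has length $\ell(p,m)=|p|+1+2r+3m^2$. Call $(p,m)$ *admissible* if $\ell(p,m)\le2^m$.

**Claim 4.2.** *There is an automaton $\mathcal F$ that accepts $(X,Y)$ if and only if (C1) or (C2) fails.*

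**Proof.** Such a failure occurs exactly in the following cases.

(i) $Z_Y$ is not saturated. This is witnessed by the labels of finitely many nodes.

(ii) Some hub $h\in Z_Y$ lies outside some saturated set $Z$. For fixed $h$ this is a closed condition on $(X,Y,Z)$. By compactness its projection to $(X,Y)$ is closed.

(iii) For some hub $h$ we have $q_{h[\varepsilon]}(0)=1$, no vertex of its zone is flagged, and a finite set of vertices $v$ with $q_v(1)=1$ meets every branch of the zone. (The set can be taken finite by König's lemma.) Once $h$ and the finite set are fixed, this is a closed condition.

Apply 2.3 to the formula "one of (i)–(iii) holds, with its finitely many witnessing nodes in $D$". ♡

Note that $\mathcal F$ is a single automaton, independent of $p$ and $m$.

**Definition 4.3.** Let $(p,m)$ be admissible and $L=2^m$. Use the notation of 3.3 for $\mathcal A(p,m)$. For a vertex $v$ and $i,j\le L$, let $C_v(i,j)\in\Gamma$ be the symbol on square $j$ after $i$ steps of $U$ on the word
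$$p\,\#\,\ulcorner\tau(v)\urcorner\,q_v\,q_{v00}\,q_{v01}.$$
Put $\kappa(i,j)=10^{\,i(L+1)+j}$, so that $v\kappa(i,j)$ is a cell of $v$. We consider a fourth condition.

**(C4)** For every vertex $v$ and all $i,j\le L$, we have $Y(v\kappa(i,j))=C_v(i,j)$. If $v$ is flagged, none of these symbols contains the accepting state of $U$.

**Claim 4.4.** *For admissible $(p,m)$ there is an automaton $\mathcal S(p,m)$ that accepts $\tau$ if and only if (C4) fails. Its states have codes of length $O(m)$, with a constant independent of $p$. The codes of states, of initial states, of final states and of transitions are recognized by one algorithm, in time polynomial in $|p|+m$.*

**Proof.** An *address* is a binary word of length at most $2^{3m}$ with at most three $1$'s. We code it by its length and the positions of its $1$'s, using $O(m)$ bits. A suffix of an address is an address.

A *pattern* is a set of at most four pairs $(z,c)$, where $z$ is an address and $c\in\Sigma$. It is coded by the sorted list of its pairs. It *occurs* at $v$ if $\tau(vz)=c$ for all its pairs. Write $\hat c$ for the $\Gamma$-component of $c$.

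Each symbol of the initial configuration depends on the label of at most one node. More precisely,
$$C_v(0,j)=\lambda_j(\tau(vz_j))$$
for a word $z_j$ and a map $\lambda_j\colon\Sigma\to\Gamma$ that do not depend on $v$ or $\tau$. Here $vz_j$ is either $v$ itself or an exit $b(v',i,1)$ with $v'\in\{v,v00,v01\}$ and $i<m^2$. The words $z_j$ and $\kappa(i,j)$ are addresses. The code of $z_j$ and the table of $\lambda_j$ are computable in polynomial time from $p$, $m$ in unary, and $j$ in binary.

We declare the following patterns *forbidden*.

1. $\{(z_j,c),(\kappa(0,j),c')\}$, where $j\le L$ and $\hat c'\ne\lambda_j(c)$.
2. For $i<L$ and $j\le L$, each assignment of letters to $\kappa(i+1,j)$, $\kappa(i,j-1)$, $\kappa(i,j)$ and $\kappa(i,j+1)$ whose $\Gamma$-components violate the local rule. Squares $-1$ and $L+1$ are omitted and treated as blank.
3. $\{(0,c),(\kappa(i,j),c')\}$, where $i,j\le L$, $\hat c=1$, and $\hat c'$ contains the accepting state.

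By admissibility, square $L+1$ is indeed blank throughout the first $L$ steps. By induction on $i$, patterns of the first two kinds are absent at $v$ exactly when $Y(v\kappa(i,j))=C_v(i,j)$ for all $i,j\le L$. So (C4) fails if and only if a forbidden pattern occurs at some vertex. Whether a coded pattern is forbidden is decided in polynomial time, since $i$ and $j$ are recovered from $\kappa(i,j)$ by division.

The states of $\mathcal S(p,m)$ are the four sorts and all patterns. The only initial state is "hub", and the final states are the patterns. There are two kinds of transitions.

- From a pattern $P$, the tuple $(P,c,P_0,P_1)$ is a transition if every pair $(\varepsilon,c')\in P$ has $c'=c$, and $P_d=\{(z,c'):(dz,c')\in P\}$ for $d=0,1$.
- From a sort, on any letter, choose a direction $d$ and send the empty pattern in the other direction. In direction $d$ send the sort prescribed by 3.1(1). If that sort is "vertex", a forbidden pattern may be sent instead.

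A run on $\tau/v$ starting from a pattern exists exactly when that pattern occurs at $v$. In a run from the initial state, the nodes labelled by sorts form a path from the root. The run is accepting exactly when this path is finite, that is, when it ends by sending a forbidden pattern to a vertex. ♡

**Theorem 4.5 (compression theorem).** *There are a constant $m^*\ge2$ and a polynomial time algorithm with the following property. Whenever $m\ge m^*$ and $(p,m+1)$ is admissible, there is an $m^2$-bit automaton $\mathcal B(p,m)$ such that:*

*(A) $\mathcal B(p,m)$ has a solution if and only if $\mathcal A(p,m+1)$ has one. If $\mathcal A(p,m+1)$ has a weak solution, so does $\mathcal B(p,m)$.*

*(B) Given $p\#\ulcorner c\urcorner qq'q''$ with $q,q',q''\in\{0,1\}^{m^2}$, the algorithm decides whether $(q,c,q',q'')$ is a transition of $\mathcal B(p,m)$.*

**Proof.** Take the disjoint union of $\mathcal F$ and $\mathcal S(p,m+1)$. Prefix the code of each state by two bits that say whether it is initial and whether it is final. These codes have length $O(m)$, independently of $p$. So for $m\ge m^*$, with a suitable constant $m^*$, they can be padded to distinct words of length $m^2$. Words that are not codes occur in no transition.

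This is $\mathcal B(p,m)$, and (B) follows from 4.4. The automaton rejects exactly the pairs that satisfy (C1), (C2) and (C4) for $\mathcal A(p,m+1)$.

Condition (C4) implies (C3). So if $\mathcal B(p,m)$ has a solution, then $\mathcal A(p,m+1)$ has one by 3.5.

Conversely, suppose $\mathcal A(p,m+1)$ has a [weak] solution, and take $f$ from 3.4. At every vertex $v$, change the output at the cells $v\kappa(i,j)$ to $C_v(i,j)$. This does not affect (C1)–(C3), and (C4) now holds. The array $C_v$ is a fixed function of finitely many labels at fixed addresses from $v$, so the new function is [weakly] definable. It is a solution of $\mathcal B(p,m)$. ♡

## 5. Undecidability

In this section the machines $M$ and $H$ are run on the empty word. A machine that halts either accepts or rejects.

**Lemma 5.1.** *From a Turing machine $M$ one can compute an automaton $\mathcal A_M$ with the following properties. If $M$ accepts, then $\mathcal A_M$ has a weak solution. If $M$ rejects, then $\mathcal A_M$ has no solution.*

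**Proof.** We describe a machine $G$. It first checks that it has been given a word $p\#\ulcorner c\urcorner qq'q''$ in which

- $p=z\#\ulcorner M\urcorner$ for some binary word $z$ and some machine $M$;
- $q,q',q''\in\{0,1\}^{m^2}$, where $m\ge m^*$ and $(p,m+1)$ is admissible.

If not, it rejects. Otherwise it simulates $M$ for $m$ steps. If $M$ has accepted by then, $G$ rejects. If $M$ has rejected, $G$ accepts. If $M$ has not halted, $G$ accepts exactly when $(q,c,q',q'')$ is a transition of $\mathcal B(p,m)$.

By 4.5(B), $G$ runs in polynomial time. (It never executes the program $z$.) So there is a constant $c_0\ge1$ such that $U$ halts within $|y|^{c_0}$ steps on every word $y$ that begins with $\ulcorner G\urcorner\#$, and gives the answer of $G$.

Given $M$, put $p=\ulcorner G\urcorner\#\ulcorner M\urcorner$. Compute $m_0\ge m^*$ such that
$$\ell(p,m)^{c_0}\le2^m\quad\text{for all }m\ge m_0 ,$$
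and let $\mathcal A_M=\mathcal A(p,m_0)$. For every $m\ge m_0$ the pair $(p,m)$ is admissible, and the transitions of $\mathcal A(p,m)$ are exactly those accepted by $G$. Thus for $m\ge m_0$:

(i) If $M$ accepts within $m$ steps, then $\mathcal A(p,m)$ has no transitions. The function with constant output $0$ is a weak solution.

(ii) If $M$ rejects within $m$ steps, then every tuple is a transition of $\mathcal A(p,m)$. The run with constant state $1\dots1$ accepts every labelling, so there is no solution.

(iii) Otherwise $\mathcal A(p,m)=\mathcal B(p,m)$.

Suppose $M$ halts. Let $m_1\ge m_0$ be least such that it halts within $m_1$ steps. Then (i) or (ii) applies to $m_1$, and (iii) applies whenever $m_0\le m<m_1$. By 4.5(A) and downward induction on $m$, the existence of a weak solution in case (i), and the absence of any solution in case (ii), pass from $\mathcal A(p,m_1)$ to $\mathcal A(p,m_0)$. ♡

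The accepting and the rejecting machines are recursively inseparable, so this already gives undecidability. A standard use of the recursion theorem gives the exact statement.

**Theorem 5.2.** *From a Turing machine $H$ one can compute a weak formula $\varphi_H(X,Y)$ that defines a total $G_\delta$ relation in ${}^{\omega>}2$, with the following properties. If $H$ halts, a weak formula uniformizes $\varphi_H$. If $H$ does not halt, no monadic formula with parameters uniformizes $\varphi_H$. In particular, uniformizability in ${}^{\omega>}2$ is $\Sigma^0_1$-complete.*

**Proof.** By 1.6 we can decide whether given formulas define a solution of a given automaton. So we can search effectively for a solution.

By the recursion theorem, compute from $H$ a machine $M$ that runs two processes in alternation: the machine $H$, and the search for a solution of $\mathcal A_M$. It accepts if $H$ halts first, and rejects if the search succeeds first.

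The machine $M$ cannot reject, since then $\mathcal A_M$ would have a solution, contrary to 5.1. So if $H$ halts, then $M$ accepts, and $\mathcal A_M$ has a weak solution. If $H$ does not halt, then the search never succeeds, and $\mathcal A_M$ has no solution.

Now decide by 1.6 whether $\varphi_{\mathcal A_M}$ is total. If it is, let it be $\varphi_H$. If it is not, then $H$ does not halt, and we let $\varphi_H$ say "$X$ is empty, or $Y$ is a one-element subset of $X$". This formula is first-order and total, and it defines a $G_\delta$ relation. By [GuSh] it is not uniformizable.

The graph of a weakly definable function is defined by a weak formula. So the theorem follows from 2.2 and 1.7. ♡

The negative results of [GuSh] and [LiSh1] rest on one counter-example, the choice of an element from a set. We show next that no effective list of counter-examples accounts for all failures of uniformization.

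**Definition 5.3.** Let $\varphi$ and $\psi$ be total in ${}^{\omega>}2$. We say that $\varphi$ *reduces* to $\psi$ if there are definable functions $f,g$ such that, for all $X$ and $Y$,
$$\psi(f(X),Y)\ \Rightarrow\ \varphi(X,g(X,Y)).$$
In this case a uniformizer of $\psi$ yields one of $\varphi$.

**Conclusion 5.4.** *The following hold in ${}^{\omega>}2$.*

*(A) There is no computable function $\beta$ such that every uniformizable $\varphi$ has a uniformizer of quantifier depth $\le\beta(\varphi)$.*

*(B) Let $\Phi$ be a recursively enumerable set of total non-uniformizable formulas. Then there is a total non-uniformizable formula to which no member of $\Phi$ reduces.*

**Proof.** (A) Up to equivalence, the formulas with a given depth and given free variables form a finite list that can be computed. Testing each of them by 1.6 would decide uniformizability.

(B) By 1.6, the total formulas to which some member of $\Phi$ reduces form a recursively enumerable set. None of them is uniformizable. By 5.2, the set of all total non-uniformizable formulas is not recursively enumerable. ♡

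## 6. Trees that embed the binary tree

As in [LiSh1], a *tree* is a partial order $(T,\triangleleft)$ in which the predecessors of each element form a chain. Its language contains only $\triangleleft$. An *embedding* $F\colon{}^{\omega>}2\to T$ satisfies $u\triangleleft w\iff F(u)\triangleleft F(w)$.

**Definition 6.1.** An embedding $F$ is *unbounded* if $\{w:F(w)\triangleleft x\}$ is finite for every $x\in T$.

**Fact 6.2.** *If a countable tree embeds ${}^{\omega>}2$, then it has an unbounded embedding.*

**Proof.** Let $T=\{x_i:i<\omega\}$ and let $F_0$ be an embedding. Of two incomparable elements of $T$, at most one lies below $x_i$. So we can choose recursively $\nu(\varepsilon)\in\{0,1\}$ and $\nu(wd)\in\{\nu(w)d0,\nu(w)d1\}$ in such a way that $F_0(\nu(w))$ is never below $x_{|w|}$. Then $F=F_0\circ\nu$ is an embedding, and $F(w)\triangleleft x_i$ implies $|w|<i$. ♡

**Theorem 6.3.** *From a Turing machine $H$ one can compute a monadic formula $\psi_H$ in the language of trees, total in every tree, with the following properties. If $H$ halts, a single formula without parameters uniformizes $\psi_H$ in all trees. If $H$ does not halt, then $\psi_H$ is not uniformizable, even with parameters, in any tree that has an unbounded embedding of ${}^{\omega>}2$.*

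**Proof.** Call a pair $(S,S_0)$ of subsets of a tree a *copy* if:

- $S$ has a least element;
- each element of $S$ has exactly two immediate successors in $S$, exactly one of which is in $S_0$;
- no proper subset of $S$ contains the least element and is closed under these successors.

This is a monadic condition. A copy is isomorphic to ${}^{\omega>}2$, with $S_0$ marking the left successors.

The formula $\psi_H$ has arguments $S,S_0,X$ and value $Y$. It says: if $(S,S_0)$ is a copy and $X\subseteq S$, then the sets of $Y$ lie in $S$ and $\varphi_H(X,Y)$ holds in the copy; otherwise the sets of $Y$ are empty. It is total. If $H$ halts, we get a uniformizer by replacing $\varphi_H$ here with its uniformizer.

Conversely, let $F$ be an unbounded embedding into $T$, and suppose that $\psi^*(S,S_0,X,Y,\bar P)$ uniformizes $\psi_H$ in $T$. Fix $S$ to be the range of $F$, and $S_0$ to be the image of the words that end in $0$.

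For $x\in T$, the set $\{w:F(w)\triangleleft x\}$ is a finite chain. Let $\eta(x)$ be its greatest element, or $\varepsilon$ if it is empty. Put
$$T_w=\{x:\eta(x)=w\},\qquad K_d=\{x:x\triangleleft F(\eta(x)d)\}\quad(d<2).$$
For $x\in T_u$ and $y\in T_w$ with $u\ne w$, we have
$$x\triangleleft y\iff\text{for some }d<2,\quad ud\triangleleft w\ \text{ and }\ x\in K_d .$$
The direction from right to left is clear. If $x\triangleleft y$, then $u\triangleleft w$, so $ud\triangleleft w$ for some $d$. Both $x$ and $F(ud)$ lie below $y$, so they are comparable. Since $\eta(x)=u$ excludes $F(ud)\triangleleft x$, we get $x\in K_d$.

Hence $(T,\triangleleft)$ is definable in the sum, over ${}^{\omega>}2$, of the structures $M_w$ induced on $T_w$ by $\triangleleft,K_0,K_1,S,S_0,\bar P$. Moreover $S\cap T_w=\{F(w)\}$. So for $X,Y$ contained in $S$, the $n$-theory of $M_w$ expanded by $X,Y$ is determined by $Th^n(M_w)$ and by the labels of $F(w)$.

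By 1.3, the relation that $\psi^*$ defines between such $X$ and $Y$ is definable in ${}^{\omega>}2$, with the parameters $\{w:Th^n(M_w)=t\}$. This relation uniformizes $\varphi_H$. By 5.2, $H$ halts. ♡

**Conclusion 6.4.** *Let $T$ be a tree that embeds ${}^{\omega>}2$. Suppose that $T$ is countable, or that each element of $T$ has finitely many predecessors. Then it is undecidable whether a given total monadic formula is uniformizable in $T$. The same holds for uniformizability with parameters.*

**Proof.** In the first case apply 6.2. In the second case every embedding is unbounded. Now use 6.3. ♡

## REFERENCES

**[BiSk]** M. Bilkowski and M. Skrzypczak, *Unambiguity and uniformization problems on infinite trees*, CSL 2013, LIPIcs, vol. 23, pp. 81–100.

**[BCL]** A. Blumensath, T. Colcombet and C. Löding, *Logical theories and compatible operations*, Logic and Automata: History and Perspectives, Amsterdam University Press, 2008, pp. 73–106.

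**[CaLo]** A. Carayol and C. Löding, *MSO on the infinite binary tree: choice and order*, CSL 2007, Lecture Notes in Computer Science, vol. 4646, pp. 161–176.

**[CLNW]** A. Carayol, C. Löding, D. Niwiński and I. Walukiewicz, *Choice functions and well-orderings over the infinite binary tree*, Central European Journal of Mathematics, vol. 8 (2010), pp. 662–682.

**[DRS]** B. Durand, A. Romashchenko and A. Shen, *Fixed-point tile sets and their applications*, Journal of Computer and System Sciences, vol. 78 (2012), pp. 731–764.

**[GuSh]** Y. Gurevich and S. Shelah, *Rabin's uniformization problem*, The Journal of Symbolic Logic, vol. 48 (1983), pp. 1105–1119.

**[JNVWY]** Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, $\mathrm{MIP}^*=\mathrm{RE}$, arXiv:2001.04383.

**[KNPS]** D. Kuperberg, D. Niwiński, P. Parys and M. Skrzypczak, *Generalised quantifiers based on Rabin–Mostowski index*, arXiv:2601.04739.

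**[LiSh1]** S. Lifsches and S. Shelah, *Uniformization, choice functions and well orders in the class of trees*, The Journal of Symbolic Logic, vol. 61 (1996), pp. 1206–1227; arXiv:math/9404227.

**[LiSh2]** S. Lifsches and S. Shelah, *Uniformization and Skolem functions in the class of trees*, The Journal of Symbolic Logic, vol. 63 (1998), pp. 103–127; arXiv:math/9412231.

**[Ma]** A. Marks, *A remark on compression*, lecture slides, SLMath, October 2023.

**[Ra1]** M. O. Rabin, *Decidability of second-order theories and automata on infinite trees*, Transactions of the American Mathematical Society, vol. 141 (1969), pp. 1–35.

**[Ra2]** M. O. Rabin, *Automata on Infinite Objects and Church's Problem*, American Mathematical Society, 1972.

**[Rb1]** A. Rabinovich, *The Church problem for countable ordinals*, Logical Methods in Computer Science, vol. 5 (2009); arXiv:0811.2198.

**[Rb2]** A. Rabinovich, *On uniformization in the full binary tree*, MFCS 2022, LIPIcs, vol. 241, pp. 77:1–77:14.

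**[Sh]** S. Shelah, *The monadic theory of order*, Annals of Mathematics, ser. 2, vol. 102 (1975), pp. 379–419.
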